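\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\MM{\mathbb{M}}
\def\R{\mathbb{R}}
\def\G{\mathsf{G}}
\def\Q{\mathsf{Q}}
\def\cE{\mathcal{E}}
\def\cY{\mathcal{Y}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\vs{\varsigma}
\def\bs{\bar\sigma}
\def\iu{\mathrm{i}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\begin{center}
\textbf{\Large Multiplicative chaos and level repulsion\\ in a waveguide without classical chaos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
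\textbf{Abstract:} We study a quantum particle in a straight Dirichlet waveguide which is closed at the ends and carries a Dirichlet barrier on a part of its axis, the so-called barrier billiard. We let first the length and then the energy tend to infinity. We prove that the distribution of an eigenfunction over the transverse modes converges in law to a Gaussian multiplicative chaos of dimension $\frac12$. We deduce that the levels repel, and that spacings below a small $s$ occur with frequency at least $(4-o(1))s^2$. This is twice the value given by the semi-Poisson law conjectured for the barrier billiard, which therefore fails in this limit.
\end{quote}

\section{Introduction}

A thin hard barrier placed along the axis of a straight channel cannot change the longitudinal momentum of a classical particle. A quantum particle is diffracted at the tips of the barrier, with conspicuous consequences. A window in an infinite barrier produces bound states \cite{ESTV}. Borisov, Exner and Golovina \cite{BEG} showed that for long finite barriers these states become exponentially narrow resonances, although there is no classical trapping. Both results concern the lowest energies, where at most one transverse mode propagates. One is led to ask what long barriers do at the other end of the spectrum, where the classical picture might be expected to take over.

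For a closed guide this is an old question of quantum chaos. A rectangle with a barrier is the simplest pseudointegrable billiard \cite{RB}. Numerical work indicates that its eigenfunctions are fractal in momentum space \cite{BS}, and that its level spacings follow the \emph{semi-Poisson} density $4se^{-2s}$ \cite{BGeS,W}. Bogomolny \cite{Bo1} reduced the problem to an explicit unitary matrix, replaced its phases by independent random variables, and gave numerical and analytical arguments for the semi-Poisson conjecture \cite{Bo1,Bo2}. Exact results are known for related models, such as the spacing laws of Lax matrix ensembles \cite{BGiS} and the multifractality of a billiard with a point scatterer \cite{KU}.

We treat the Laplacian itself in the limit of long barriers, which is the regime where the random phase hypothesis becomes exact. We find the limit law of the eigenfunctions in momentum space. Although the operator is deterministic, the answer is the exponential of a logarithmically correlated Gaussian field. This law in turn controls the small spacings. The levels repel, but close pairs are at least twice as frequent as the semi-Poisson law allows.

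Three limitations should be stated. We say nothing about a billiard of fixed length. We consider only a barrier on the axis, so that by symmetry it suffices to study one half of the guide. Finally, we expect our lower bound on small spacings to be an asymptotic equality, but we do not prove this. The results are formulated in Section~2 and proved in the remaining sections.

Several known ideas enter the proof. The scattering at a tip is solved by the Wiener--Hopf method, as in \cite{Bo1}. The passage to a linear flow on a torus follows the treatment of quantum graphs in \cite{BG}, and the link between small spacings and conical degeneracies is due to Berry \cite{Be}. We identify the chaos through its rooted measures and thick points, in the spirit of \cite{Sh,Ber}; for its appearance as a spectral measure of random matrices see \cite{CN}. Averaging over the mode momenta to obtain a solvable ensemble is suggested by \cite{BGiS}. The main new step is a Pfaffian description of the eigenfunctions. It shows that their limit law does not depend on the fine structure of the thresholds.

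\section{Problem setting and the main results}

Fix $c_\pm>0$ and put $\ell_\pm=c_\pm\ell$. Let $\mathcal H_\ell$ be the Laplacian in $(-\ell_-,\ell_+)\times(0,\pi)$ with the Neumann condition on the window $(0,\ell_+)\times\{0\}$ and the Dirichlet condition on the rest of the boundary. Its eigenvalues are $\lambda_1\leqslant\lambda_2\leqslant\dots$, with orthonormal eigenfunctions $u_n$.

The transverse modes are $e_m=\cos\frac{mx_2}2$, $m$ odd, in the part $x_1>0$, and $e_m=\sin\frac{mx_2}2$, $m$ even, in the part $x_1<0$. Accordingly we put $\ell_m=\ell_+$ for odd $m$ and $\ell_m=\ell_-$ for even $m$. At the energy $\lambda$ the modes with $m^2<4\lambda$ are open. We denote their number by $M$ and set
\[
k_m=\sqrt{\lambda-m^2/4},\qquad y_m=k_m^2/\lambda,\qquad N(\lambda)=\frac1\pi\sum_{m\leqslant M}\ell_mk_m .
\]
The number $y_m$ is the squared cosine of the angle between the corresponding ray and the axis, which is a classical integral of motion. For a finite measure $\sigma$ we denote its mass by $|\sigma|$ and write $\bs=\sigma/|\sigma|$. Let $u_{n,m}$ be the component of $u_n$ in the mode $e_m$. We study the \emph{momentum distribution} $\bs_n$ and the \emph{unfolded spacing} $s_n$, where
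\[
\sigma_n=\sum_{m\leqslant M}\|u_{n,m}\|^2\delta_{y_m(\lambda_n)},\qquad s_n=N(\lambda_{n+1})-N(\lambda_n).
\]
If $\sigma_n=0$, define $\bs_n$ arbitrarily. Spaces of measures carry the weak topology.

To describe the limit, let $h$ be the centered Gaussian field on $(0,1)$ with covariance $-\log|y-y'|$. Let
\[
\G(dy)=e^{h(y)-\frac12\E h(y)^2}v_\infty(dy),\qquad v_\infty(dy)=\frac{dy}{\pi\sqrt{y(1-y)}},
\]
be its multiplicative chaos. We use the following standard facts \cite{Ka,Sh,BP}. Almost surely $\G$ has no atoms, has full support and has dimension $\frac12$. The measure $\bar\G$ is a measurable function of $h$ modulo constants. For $k=1,2$ and $f\geqslant0$,
\begin{equation}\label{gir}
\E\!\int\! f(h,\tau)\,\G^{\otimes k}(d\tau)=\int\E f\Big(h-\sum_{i=1}^k\log|\cdot-\tau_i|,\tau\Big)\frac{v_\infty^{\otimes k}(d\tau)}{\prod_{i<j}|\tau_i-\tau_j|}.
\end{equation}

We shall see that for each $\Lambda>1$ the empirical distribution of the pairs $(\bs_n,s_n)$ with $\lambda_n\leqslant\Lambda$ converges as $\ell\to\infty$. Let $F_\Lambda$ be the distribution function of the limiting spacing.

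\begin{theorem}\label{th1}
For every continuous function $f$ on the space of probability measures on $[0,1]$,
\[
\lim_{\Lambda\to\infty}\ \lim_{\ell\to\infty}\ \frac1{N(\Lambda)}\sum_{\lambda_n\leqslant\Lambda}f(\bs_n)=\E\big[\,|\G|\,f(\bar\G)\big].
\]
\end{theorem}

\begin{theorem}\label{th2}
The spacings satisfy
\begin{equation}\label{main}
\lim_{s\to0}\ \limsup_{\Lambda\to\infty}\frac{F_\Lambda(s)}{s}=0,\qquad
\liminf_{s\to0}\ \liminf_{\Lambda\to\infty}\frac{F_\Lambda(s)}{s^2}\geqslant4 .
\end{equation}
\end{theorem}

For the Poisson, GOE and semi-Poisson laws the distribution function behaves at zero as $s$, $\pi^2s^2/12$ and $2s^2$, respectively. Hence none of them is a limit point of $F_\Lambda$. The proofs are unchanged if the wall $x_1=\ell_+$ is a Neumann one. They thus cover both parity classes of the symmetric two-barrier guide of \cite{BEG}, taken with a long window and closed at the ends.

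\section{Reduction to an interpolation problem}

Throughout, $C$ and $c$ are positive constants and $\Delta$ is the Vandermonde product. Given a set $X\subset(0,\infty)$ of $n$ \emph{nodes} and phases $\theta_x\in\R/\pi\mathbb Z$, we look for real polynomials $P$ such that
\begin{equation}\label{int}
P(\iu\sqrt x)\in e^{\iu\theta_x}\R,\qquad x\in X.
\end{equation}
Counting parameters, we see that the phases admitting a nonzero solution of degree at most $n-j$ form a set of codimension at least $j$. Those admitting a nonzero solution of degree at most $n$ which vanishes at some $\iu\sqrt x$ form a null set. Thus for independent uniform phases there is almost surely a unique monic solution of degree $n$. We denote its law by $\PP_X$ and write
\[
P(\xi)=\prod_j(\xi+z_j),\quad \zeta_j=-z_j^2,\quad W(y)=\prod_j(y-\zeta_j),\quad \omega_x(\zeta)=\frac{\sqrt x}{x-\zeta}.
\]
Then $W(y)=|P(\iu\sqrt y)|^2$ for $y\geqslant0$, and $\partial\theta_x/\partial z_j=-\omega_x(\zeta_j)$. Cauchy's determinant gives
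\begin{equation}\label{law}
d\PP_X=\pi^{-n}\big|\det\omega_x(\zeta_j)\big|\,|dz|=\pi^{-n}|\Delta(X)\Delta(\zeta)|\prod_{x\in X}\frac{\sqrt x}{W(x)}\,|dz| .
\end{equation}
Here $|dz|$ contains a factor $dz_j$ for each real $z_j$ and $2\,d^2z_j$ for each conjugate pair.

Fix now nodes $Y=\{y_1>\dots>y_M\}\subset(0,1)$ and weights $v_m>0$ with $\sum v_m=1$. To a polynomial $P$ we associate
\[
w(y)=\frac{|P(\iu\sqrt y)|^2}{\sqrt y\prod_{y_j\neq y}|y-y_j|},\qquad w_m=w(y_m),\qquad \sigma=\sum_mv_mw_m\delta_{y_m}.
\]
Let $\Q_n$ be the measure on monic polynomials of degree $n$ given by the last expression in (\ref{law}) with $Y$ in place of $X$. Comparing densities, we get
\begin{equation}\label{root}
\PP_{Y\setminus T}=|\Delta(T)|\prod_{y\in T}w(y)\cdot\Q_{M-|T|},\qquad T\subset Y.
\end{equation}
For $\deg P<M$ we also have the partial fraction expansion
\begin{equation}\label{pf}
\frac{W(y)}{\prod_m(y-y_m)}=\sum_m\frac{(-1)^{m-1}\sqrt{y_m}\,w_m}{y-y_m}.
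\end{equation}

Next we introduce a model operator. Consider $L_2((0,1);\mathbb C^M)$ as a real Hilbert space with the scalar product $\pi\sum v_m\RE\int\overline{\Psi}_m\Phi_m$. Let $H(\theta)$ act as $\Psi_m\mapsto(-1)^m\iu\Psi_m'/(\pi v_m)$ with the boundary conditions
\begin{equation}\label{bc}
\Psi_m(0)=\frac{P(\iu\sqrt{y_m})}{\big(\sqrt{y_m}\prod_{j\ne m}|y_m-y_j|\big)^{1/2}},\qquad \Psi_m(1)\in e^{\iu\theta_m}\R,
\end{equation}
where $P$ runs through the real polynomials of degree less than $M$. The boundary form is $\sum(-1)^m\IM\overline\Psi_m\Phi_m$. For two such polynomials, $y^{-1/2}\IM(\overline P\widetilde P)(\iu\sqrt y)$ is a polynomial in $y$ of degree at most $M-2$. Hence the form vanishes at zero, and $H(\theta)$ is self-adjoint.

We call the eigenvalues of $H(\theta)$ \emph{levels}. Changing one phase changes the number of levels in an interval by at most one. Let $\cY$ multiply $\Psi_m$ by $y_m$. For a real function $a$, a gauge transformation gives
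\begin{equation}\label{gauge}
H(\theta)-a(\cY)\cong H(\theta+\hat a),\qquad \hat a_m=(-1)^m\pi v_ma(y_m).
\end{equation}
In particular, $t$ is a level if and only if (\ref{int}), with nodes $Y$ and phases $\theta+\hat t$, has a solution $P_t\ne0$ of degree less than $M$. From now on $\theta$ is uniformly distributed. The levels then form a stationary process and are almost surely simple.

\begin{lemma}\label{avg}
For an interval $I$ and a function $f\geqslant0$ of the monic polynomial,
\[
\E\sum_{\text{\rm levels }t\in I}\bs_t(\{y_m\})f(P_t)=v_m|I|\,\E_{Y\setminus\{y_m\}}f,
\]
where $\sigma_t$ is associated with $P_t$. For $f=1$ this also holds conditionally on all phases except $\theta_m$.
\end{lemma}
\begin{proof}
Fix the other phases. For almost every $t$ they determine $P_t$, and hence the unique $\theta_m$ for which $t$ is a level. By (\ref{gauge}) and first-order perturbation theory, $|dt/d\theta_m|=\bs_t(\{y_m\})/(\pi v_m)$. It remains to change the variable from $\theta_m$ to $t$.
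\end{proof}

Thus the levels have intensity one, and the polynomial of a typical level has the law
\[
\MM=\sum_mv_m\PP_{Y\setminus\{y_m\}}=|\sigma|\,\Q_{M-1}.
\]
Let $F_Y$ be the distribution function of the distance from a typical level to the next one.

\begin{lemma}\label{long}
As $\ell\to\infty$, the empirical distribution of $(\bs_n,s_n)$, $\lambda_n\leqslant\Lambda$, converges to the law of $\bs$ and of the spacing at a typical level of the model with
\[
y_m=y_m(\lambda),\qquad v_m=\mathrm{const}\cdot\ell_m/k_m(\lambda),
\]
where $\lambda$ has the law $dN(\lambda)/N(\Lambda)$ on $(\frac14,\Lambda)$.
\end{lemma}
\begin{proof}
By Dirichlet--Neumann bracketing at $x_1=0$, the counting function of $\mathcal H_\ell$ is $N(\lambda)+O(1)$ for $\lambda\leqslant\Lambda$. We may therefore restrict $\lambda$ to a compact interval free of thresholds. For a real polynomial $P$ of degree less than $M$ and $q=\sqrt{\lambda-\xi^2}$, put
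\begin{gather*}
u_P(x)=\int e^{\iu\xi x_1}\frac{\sin q(\pi-x_2)}{\sin q\pi}\,g(\xi)\,d\xi,\\
g(\xi)=\frac{P(\iu\xi/\sqrt\lambda)}{\prod_{m\leqslant M,\ m\text{ odd}}(\xi^2-k_m^2)}\prod_{m>M}\Big(1+\frac{\iu\xi}{|k_m|}\Big)^{(-1)^m}.
\end{gather*}
The contour follows the real axis, passing below $\pm k_m$ for odd $m$ and above them for even $m$. The function $g$ is holomorphic below the contour, and comparison with a ratio of Gamma functions shows that $g=O(|\xi|^{-3/2})$ there. Similarly, $gq\cot q\pi$ is holomorphic and $O(|\xi|^{-1/2})$ above the contour. Hence $u_P$ is a real solution of the Helmholtz equation in the infinite strip. It has locally finite energy and satisfies the required conditions on the horizontal sides. By residues,
\[
u_P=\sum_{m\leqslant M}\RE\big(\gamma_mP(\iu\sqrt{y_m})e^{\iu k_mx_1}\big)e_m(x_2)+O(e^{-c|x_1|}).
\]
Each mode is present in its own half of the strip, and $\gamma_m(\lambda)\neq0$ is smooth.

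The Wronskian of two solutions over the cross-section does not depend on $x_1$. For the polynomials $\xi^j$ and $\xi^{j+1}$ this gives $\sum(-1)^m|\gamma_m|^2y_m^{j+1}=0$, $0\leqslant j\leqslant M-2$. Consequently $y_m|\gamma_m|^2$ is proportional to $\prod_{j\neq m}|y_m-y_j|^{-1}$. The squared norms of the modes of $u_P$ in the rectangle are therefore asymptotically proportional to $v_mw_m$.

The open modes of $u_P$ vanish at the end walls exactly when (\ref{int}) holds with $\theta_m(\lambda)=\frac\pi2-\arg\gamma_m+(-1)^m\ell_mk_m$. In that case $u_P$, with its evanescent part cut off near the walls, is a quasimode with error $O(e^{-c\ell})$.

The functions $k_m'(\lambda)$ are linearly independent, since their branch points differ. By the Riemann--Lebesgue lemma, $\theta(\lambda)$ becomes uniform and independent of the random $\lambda$ as $\ell\to\infty$. Increasing $N(\lambda)$ by a bounded amount $t$ changes $\theta$ by $\hat t+o(1)$ and the nodes by $o(1)$. So the unfolded quasimode energies near $\lambda$, with their polynomials, converge in law to the process of levels.

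Each quasimode yields an eigenvalue, and both processes have limiting intensity one. Hence, with probability tending to one, a bounded unfolded interval contains no other eigenvalues, and the eigenfunctions are close to the quasimodes. Fatou's lemma, applied to $f$ and to $\sup f-f$, now gives convergence of the empirical mean of every bounded continuous $f\geqslant0$.
\end{proof}

For a set of nodes $X$ put $\vs_X(p)=(-1)^{\#\{x\in X:\,x\geqslant p^2\}}$. We call a sequence $(Y,v)$ with $M\to\infty$ \emph{regular} if the following holds for large $M$ and every compact $J\subset(0,1)$.
\begin{itemize}
\item[(R1)] $\big|\int_0^p\vs_Y\big|\leqslant M^{-1/3}$ for $0\leqslant p\leqslant1$, up to a constant factor.
\item[(R2)] $\sum v_m\delta_{y_m}\to v_\infty$. Moreover $Mv_m\geqslant c$ for all $m$, and $Mv_m\leqslant C_J$ for $y_m\in J$.
\item[(R3)] $y_m-y_{m+1}\geqslant M^{-4}$ for $y_m\in J$. The variable $\log(M(y_m-y_{m+1}))$ is tight when $m$ has the law $v$, and
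\[
\lim_{\eta\to0}\limsup_{M\to\infty}\sum_{y_m\in J,\ 0<|y_m-y_j|<\eta}\frac{v_mv_j}{|y_m-y_j|\log^2|y_m-y_j|}=0 .
\]
\end{itemize}
Regularity survives the deletion of two nodes. The data of Lemma~\ref{long} are regular along any sequence $\lambda\to\infty$ with $y_M\geqslant M^{-3/2}$. Indeed, the gaps between the $\sqrt{y_m}$ are monotone and $O(M^{-1/2})$, and on $J$ they are of order $1/M$. The excluded $\lambda$ have $dN/N(\Lambda)$-measure $o(1)$. Our theorems are thus consequences of the following two statements.

\begin{proposition}\label{p1}
For every regular sequence, the law of $\bs$ under $\MM$ converges to the law of $\bar\G$ weighted by $|\G|$.
\end{proposition}

\begin{proposition}\label{p2}
For every regular sequence, the functions $F_Y$ satisfy (\ref{main}) with $M\to\infty$ in place of $\Lambda\to\infty$.
\end{proposition}

\section{The Gaussian field}

The aim of this section is to show that $\log W$ is asymptotically Gaussian. Let $X$ be obtained from a regular $Y$ by deleting at most two nodes and possibly adding the node $2$. All statements are uniform in the deleted nodes. Put
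\[
S_\vp=\sum_j\vp(\zeta_j)-\sum_{x\in X}\vp(x).
\]
Here $\vp$ is a real function on $\mathbb C$ with $\vp(\bar\zeta)=\vp(\zeta)$ and
\[
\|\vp\|:=\sup\big(|\vp|+(1+|\zeta|)|\nabla\vp|\big)<\infty.
\]
We write $\vp\in\mathcal T_\delta$ if $\vp$ is also harmonic in the $\delta$-neighborhood of $[0,2]$.

\begin{lemma}\label{conv}
For $\vp\in\mathcal T_\delta$ the numbers $\E_Xe^{S_\vp}$ converge, and the limit depends only on $\vp$ and on whether $2\in X$. If $\|\vp\|\leqslant1$, the first four moments of $S_\vp$ converge with an error at most $C\delta^{-C}M^{-c}$.
\end{lemma}
\begin{proof}
If a node tends to zero, its condition (\ref{int}) becomes $P(0)=0$, and one zero cancels this node in $S_\vp$. Adding the node $0$ if necessary, we may thus assume that $X=\{x_1<\dots<x_n\}$ with $n$ even.

The phase of the determinant in (\ref{law}) is that of $\Delta(\zeta)$. Hence de Bruijn's formula, in its version for real and complex conjugate variables \cite{Si}, gives
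\[
\E_Xe^{S_\vp}=\Pf A_\vp(x_i,x_j),\qquad A_\vp(x,x')=\Omega\big(e^{\vp-\vp(x)}\omega_x,e^{\vp-\vp(x')}\omega_{x'}\big),
\]
with the skew form
\[
\pi^2\Omega(f,g)=\int_{\mathbb C}f(\zeta)g(\bar\zeta)\frac{\sgn\IM\zeta}{\iu|\zeta|}\,d^2\zeta+\iint_{\R_-^2}f(\zeta)g(\zeta')\frac{\sgn(\zeta-\zeta')}{\sqrt{\zeta\zeta'}}\,d\zeta\,d\zeta'.
\]
The case $n=2$ shows that
\begin{equation}\label{two}
A_\vp(x,x')=\sgn(x'-x)\,\E_{\{x,x'\}}e^{S_\vp}.
\end{equation}
In particular $A_0=\sgn(x'-x)$. We put $B_\vp=A_\vp-A_0$ and regard all kernels as functions of $p=\sqrt x$ and $p'=\sqrt{x'}$ in $[0,\sqrt2]$. Let $H^s$ be the Sobolev spaces on this interval and $H^{-s}$ their duals.

The matrix $A_0(x_i,x_j)$ has determinant one and inverse $(-1)^{i+j}\sgn(j-i)$. By summation by parts, the bilinear form of the inverse is
\[
\cE_X(f,g)=-\frac14\iint_{p<p'}(1+\vs_X(p))(1-\vs_X(p'))\big(df(p)\,dg(p')-dg(p)\,df(p')\big),
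\]
where $df$ includes the atom $f(0)\delta_0$. Therefore $(\E_Xe^{S_\vp})^2=\det(1+\cE_XB_\vp)$. Define $\cE$ by replacing $\vs_X$ with $0$ on $(0,1)$. The kernel of $\cE_X-\cE$ is bounded, and by (R1) its integrals over rectangles are $O(M^{-1/3})$. By interpolation, its norm in $H^{-1-\e}\otimes H^{-1-\e}$ is $O(M^{-c})$ for any fixed small $\e>0$.

It remains to check that $B_\vp\in H^{1+\e}\otimes H^{1+\e}$. With $K_x=(e^{\vp-\vp(x)}-1)\omega_x$ we have
\begin{equation}\label{B}
B_\vp(x,x')=\Omega(K_x,K_{x'})+\Omega(K_x,\omega_{x'})+\Omega(\omega_x,K_{x'}).
\end{equation}
The form $\Omega$ is invariant under the dilations generated by $\mathcal L=\frac12+\zeta\cdot\nabla$, and $x\partial_x\omega_x=-\mathcal L\omega_x$. This gives, with absolute constants $c_1$ and $c_2$,
\begin{equation}\label{der}
\partial_p\Omega(f,\omega_x)=c_1\int_{\mathbb C}\frac{\mathcal Lf(\zeta)\,\sgn\IM\zeta}{|\zeta|(x-\bar\zeta)}\,d^2\zeta+c_2\int_{-\infty}^0\frac{f(\zeta)}{x-\zeta}\,d\zeta .
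\end{equation}
Suppose that $|f|+|\mathcal Lf|\leqslant(1+|\zeta|)^{-1}$. Then (\ref{der}) is $O(1+|\log x|)$, and its values at $x$ and at $x'\in(x,2x)$ differ by $O((x'/x-1)^{1/2})$. So $\Omega(f,\omega_x)$ is bounded in $H^{1+\e}$.

The kernel $A_\vp$ is unchanged if we add to $\vp$ an imaginary function which is odd in $\IM\zeta$. In this way we make $\vp$ holomorphic near $[0,2]$. Then $K_x$ is a smooth function of $p$ with values in the space of functions $f$ just considered, and the claim follows from (\ref{B}). For $\|\vp\|\leqslant1$, the norms of $B_{t\vp}$, $|t|\leqslant1$, and of its first four $t$-derivatives are at most $C\delta^{-C}$.

Thus $\cE_XB_\vp\to\cE B_\vp$ in the trace norm. The moments are polynomials in traces of products of the operators $\cE_X\partial_t^jB_{t\vp}|_{t=0}$, which gives the stated rate.
\end{proof}

The variables $S_\vp$ therefore converge jointly in law. In either of the two cases we denote the limit expectation by $\E_\infty$, so that
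\begin{equation}\label{det}
\big(\E_\infty e^{S_\vp}\big)^2=\det(1+\cE B_\vp).
\end{equation}
The form $\cE(f,g)$ equals $-\frac12\int_0^1fg'\,dp$ plus a bilinear form in the values of $f$ and $g$ at $0$, $1$ and $\sqrt2$. Thus $\cE$ maps $H^1$ into the space $\mathfrak L=L_2(dp|_{(0,1)}+\delta_0+\delta_1+\delta_{\sqrt2})$. Directly from the definition,
\begin{equation}\label{prop}
A_0\cE f=f\ \text{ on }(0,1),\qquad |\tr\cE B|\leqslant C\sup\frac{|B(p,p')|}{|p-p'|},
\end{equation}
for $f\in H^1$ and antisymmetric $B\in H^1\otimes H^1$. Integrating the density (\ref{law}) with $n=2$, we also obtain
\begin{equation}\label{tail}
\PP_{\{x,x'\}}\big(\max_j|\zeta_j-x|>r\big)\leqslant C|p-p'|/r,\qquad 0<r\leqslant1.
\end{equation}

Let $\rho$ be a smooth real function with $\int\rho=0$, supported in a fixed compact subset of $(0,1)$. Put
\[
\vp_\rho(\zeta)=\int\rho(y)\log|\zeta-y|\,dy,\qquad \vp_{\rho,\delta}(\zeta)=\tfrac12\big(\vp_\rho(\zeta+\iu\delta)+\vp_\rho(\zeta-\iu\delta)\big).
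\]
Then $\vp_{\rho,\delta}\in\mathcal T_\delta$, and we write $S_{\rho,\delta}$ for its statistic.

\begin{lemma}\label{gauss}
Under either limit law there are centered jointly Gaussian variables $h(\rho)$, with variance $-\iint\rho(y)\rho(y')\log|y-y'|$, such that
\[
\|S_{\rho,\delta}-\E_\infty S_{\rho,\delta}-h(\rho)\|_{L_4}\leqslant C\|\rho\|_{C^3}\,\delta^c .
\]
The two values of $\E_\infty S_{\rho,\delta}$ differ by at most $C\|\rho\|_{L_1}$.
\end{lemma}
\begin{proof}
The two forms $\cE$ differ only in their point terms. The difference of the means is therefore a combination of the numbers $\E_{\{x,x'\}}S_{\rho,\delta}$ with $x,x'\in\{0,1,2\}$. For these nodes the zeros have a bounded density near the support of $\rho$. This proves the last claim.

\emph{Convergence.} Suppose that $\vp$ is harmonic near $[0,2]$ and
\begin{equation}\label{small}
\|\vp\|\leqslant1,\qquad |\vp|+|\zeta\cdot\nabla\vp|\leqslant\delta .
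\end{equation}
Let $\alpha=\frac1{20}$. Since $|\vp(\zeta)-\vp(x)|\leqslant2\delta^\alpha|\zeta-x|^{1-\alpha}$, we have
\[
|\partial_pK_x|+\frac{|K_x|+|\mathcal LK_x|}p\leqslant C\delta^\alpha\frac{x+|\zeta|}{|\zeta-x|^{1+\alpha}}\qquad\text{for }|\zeta|\leqslant4,
\]
and the bound $C\delta/|\zeta|$ for $|\zeta|>4$. Inserting this into (\ref{B}) and (\ref{der}), we get
\[
|\partial_{p'}B_\vp|\leqslant C\delta^\alpha\min(x',|x-x'|)^{-2\alpha}.
\]
Also $|B_\vp|\leqslant C\delta$ by (\ref{two}). Hence the Hilbert--Schmidt norm of $\cE B_\vp$ on $\mathfrak L$ is $O(\delta^\alpha)$.

By (\ref{tail}) we have $\E_{\{x,x'\}}(e^{S_\vp}-1-S_\vp)\leqslant C\delta|p-p'|$. So (\ref{prop}) yields $\tr\cE B_\vp=2\E_\infty S_\vp+O(\delta)$. The inequality $\log|\det(1+T)|\leqslant\tr T+\frac12\|T\|_{\rm HS}^2$ for real $T$ now gives
\[
\E_\infty\cosh(S_\vp-\E_\infty S_\vp)\leqslant1+C\delta^{2\alpha}.
\]
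Thus the centered fourth moment is $O(\delta^{2\alpha})$.

The function $\vp_\rho$ is Lipschitz, and it is smooth in each closed half-plane. Therefore $\vp_{\rho,\delta}-\vp_\rho$ satisfies (\ref{small}) up to the factor $C\|\rho\|_{C^3}$. Applying the above bound to $\vp_{\rho,\delta}-\vp_{\rho,\delta'}$ with $\delta/2\leqslant\delta'\leqslant\delta$ and summing dyadically, we obtain the limit $h(\rho)$ and the stated rate.

\emph{Identification.} It suffices to prove that for every $\psi$ harmonic near $[0,2]$,
\begin{equation}\label{stein}
\E_\infty\big[h(\rho)e^{S_\psi}\big]=-\int\rho\psi\,dy\cdot\E_\infty e^{S_\psi}.
\end{equation}
Indeed, take $\psi=t\vp_{\rho,\delta}$, center $S_\psi$, continue to imaginary $t$ and let $\delta\to0$. We obtain the differential equation of the required Gaussian characteristic function. Since $h$ is linear in $\rho$, the variables are jointly Gaussian.

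Put $\mathcal G=(1+\cE B_\psi)^{-1}\cE$, which exists by (\ref{det}), and $\dot A_\psi=\partial_tA_{\psi+t\vp}|_{t=0}$. For $\vp=\vp_{\rho,\delta}$, differentiation of (\ref{det}) gives
\begin{equation}\label{cov}
\frac{\E_\infty S_\vp e^{S_\psi}}{\E_\infty e^{S_\psi}}-\E_\infty S_\vp=\frac12\tr\cE(\dot A_\psi-\dot A_0)+\frac12\tr(\mathcal G-\cE)\dot A_\psi .
\end{equation}
Note that $\mathcal G-\cE\in\mathfrak L\otimes\mathfrak L$.

We first evaluate the right-hand side for $\vp=\vp_\rho$. Let $R$ be the compactly supported primitive of $\rho$. Inside $\Omega$ we may replace $\vp_\rho$ by $\phi(\zeta)=\int R(y)(\zeta-y)^{-1}dy$, whose real part it is. By partial fractions,
\[
(\phi-\vp_\rho(x))\,\omega_x=\mathrm{p.v.}\!\int\mathcal M(x,y)\,\omega_y\,dy,\qquad \mathcal M(x,y)=\frac{R(y)}{y-x}\sqrt{\frac xy}.
\]
Let $\mathcal N$ be the smooth kernel $\mathcal M(x,y)(e^{\psi(y)-\psi(x)}-1)$. Then
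\[
\dot A_0=\mathcal MA_0+A_0\mathcal M^{\top},\qquad \dot A_\psi=(\mathcal M+\mathcal N)A_\psi+A_\psi(\mathcal M+\mathcal N)^{\top}.
\]

Keeping $\mathcal N$ fixed, replace $(y-x)^{-1}$ in $\mathcal M$ by $\RE(y-x+\iu\tau)^{-1}$. As $\tau\to0$ the modified operators converge strongly in $H^1$. Hence $\dot A_\psi-\dot A_0$ converges in $H^1\otimes H^1$, and $\dot A_\psi$ converges in $\mathfrak L\otimes\mathfrak L$. For $\tau>0$ all the traces exist separately. By (\ref{prop}), both $A_0\cE$ and $A_\psi\mathcal G$ act as the identity on $(0,1)$. The right-hand side of (\ref{cov}) thus equals
\[
\tr(\mathcal M+\mathcal N)A_\psi\mathcal G-\tr\mathcal MA_0\cE=\tr\mathcal N=\int R\psi'\,dy=-\int\rho\psi\,dy .
\]

Finally, replace $\vp_\rho$ by $\vp_{\rho,\delta}$. By (\ref{two}) and (\ref{tail}), this changes $\dot A_\psi$ by $O(\delta)$ and $\dot A_\psi-\dot A_0$ by $O(\delta|\log\delta|\,|p-p'|)$. In view of (\ref{prop}), the limit $\delta\to0$ in (\ref{cov}) gives (\ref{stein}).
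\end{proof}

\section{The eigenfunction asymptotics}

Here we prove Proposition~\ref{p1}. We use two finite measures, in which the polynomial is accompanied by one or by two marked nodes:
\begin{align*}
\MM_1&=\sum_mv_m\,\delta_{y_m}\otimes\PP_{Y\setminus\{y_m\}},\\
\MM_2&=\sum_{m\ne j}v_mv_j(2-y_m)(2-y_j)\,\delta_{(y_m,y_j)}\otimes\PP_{(Y\cup\{2\})\setminus\{y_m,y_j\}}.
\end{align*}
Put $Z=|\sigma|/w(2)$. Comparison of the densities (\ref{law}) gives
\begin{equation}\label{MM}
\MM_1=\bs(dy)\,\MM(dP),\qquad \MM_2=Z\,|y-y'|\,\bs(dy)\bs(dy')\,\MM(dP).
\end{equation}
Each measure $w_m\Q_{M-1}$ has mass one, so (\ref{pf}) yields
\begin{equation}\label{Z}
\int\frac{d\MM}Z=\int w(2)\,d\Q_{M-1}=\frac1{\sqrt2}\sum_m\frac{(-1)^{m-1}\sqrt{y_m}}{2-y_m}\leqslant1 .
\end{equation}
For $\vp=\vp_{\rho,\delta}$ let $U_{\rho,\delta}=\sum\vp(\zeta_j)-\sum_m\vp(y_m)$. This is a function of $P$ alone, and
\begin{equation}\label{U}
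U_{\rho,\delta}=\begin{cases}S_{\rho,\delta}-\vp(y)&\text{under }\MM_1,\\ S_{\rho,\delta}-\vp(y)-\vp(y')+\vp(2)&\text{under }\MM_2.\end{cases}
\end{equation}

\begin{lemma}\label{atom}
Every limit point of the law of $\bs$ under $\MM_1$ or $\MM_2$ is carried by measures without atoms.
\end{lemma}
\begin{proof}
Fix a compact $J\subset(0,1)$ and smooth compactly supported probability densities $\beta$ on $\R$ and $\beta_0$ on $(0,1)$. For $y\in J$ and large $j$ take $\rho=2^j\beta(2^j(\cdot-y))-\beta_0$ and $\delta=2^{-Cj}$ with a large $C$. Denote the corresponding objects by $\vp_j$, $S_j$ and $U_j$. On $[0,2]$ we have $\vp_j(y')=\log(|y-y'|+2^{-j})+O(1)$. By Lemmata~\ref{conv} and \ref{gauss} there are numbers $b_j(y)$ such that, for all the sets $X$ involved,
\[
\E_X(S_j-b_j)^4\leqslant Cj^2,\qquad j\leqslant c\log M .
\]

Call $(y,P)$ \emph{good} if $y\in J$ and $U_j-b_j\leqslant\frac32j\log2$ for all $j_0\leqslant j\leqslant c\log M$. By (\ref{U}), the mark $y$ shifts $U_j$ by $j\log2+O(1)$. So by Markov's inequality the pairs which are not good have arbitrarily small $\MM_1$- and $\MM_2$-measure, once $J$, $j_0$ and $M$ are large.

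A second mark with $|y-y'|\leqslant2^{-j}$ doubles the shift. Hence, given marks with $|y-y'|\leqslant2^{-j_0}$, the $\MM_2$-probability that $(y,P)$ is good is at most $C/\log^2|y-y'|$. Here we have used the separation in (R3). Put $b_\eta=\bs\{y':0<|y'-y|<\eta\}$. By (\ref{MM}) and (R3),
\[
\int_{\rm good}Z\,b_\eta\,d\MM_1=\int_{{\rm good},\ |y-y'|<\eta}\frac{d\MM_2}{|y-y'|}\longrightarrow0
\]
as $M\to\infty$ and then $\eta\to0$. The $(y,P)$-marginal of $\MM_2$ is at most $Z\MM_1$, and $1/Z$ is tight under $\MM_1$ by (\ref{Z}). Thus $b_\eta\to0$ in measure under both $\MM_1$ and $\MM_2$.

It remains to control the mass of the marked node $y=y_m$ itself. Evaluate (\ref{pf}) at the midpoint of $y_{m+1}$ and $y_{m+2}$. The $m$-th term has the sign opposite to that of the sum, so it is dominated by the other terms. With (R2) this gives, when $y_m-y_{m+2}<\eta/2$,
\[
\bs(\{y_m\})\leqslant C(y_m-y_{m+2})\Big(\frac{b_\eta}{y_{m+1}-y_{m+2}}+\frac1\eta\Big).
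\]
By (R3) we conclude that $\bs(y-\eta,y+\eta)\to0$ in measure.

Finally, given $P$, the mark $y$ lies in any interval $I$ with probability at least $\bs(I)/2$. For $\MM_1$ this is clear. For $\MM_2$ it follows by integrating $|y-y'|\leqslant|y-z|+|z-y'|$ over $z\in I$ against $\bs$. An atom in the limit would therefore contradict the preceding paragraph.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
Let $\mathbf U$ be the family $U_{\rho,\delta}$, with dyadic $\delta$ and with $\rho$ in a countable dense set. Pass to a subsequence along which the joint laws of $\mathbf U$, $\bs$ and the marks converge. Denote the limits by $\MM_1^\infty$ and $\MM_2^\infty$.

By (\ref{U}) and Lemma~\ref{gauss}, under $\MM_k^\infty$ the variables $U_{\rho,\delta}$ converge almost surely as $\delta\to0$, after a deterministic centering. The limit is a field $h_k$, defined modulo constants. Given the marks, it has the law of $h-\log|\cdot-y|$ for $k=1$, and of $h-\log|\cdot-y|-\log|\cdot-y'|$ for $k=2$.

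Consider the $\sigma$-finite measure $\MM_2^\infty/|y-y'|$. By (\ref{MM}) and Lemma~\ref{atom}, given $(\mathbf U,\bs)$ its marks have the law $\bs\otimes\bs$. By (\ref{gir}), given $h_2$ they have the law $\bar\G_2\otimes\bar\G_2$, where $\G_2$ is $2-y$ times the chaos of $h_2$. This conditioning is legitimate: the additive constant in $h$ is conditionally Gaussian, so the law of $h_2$ is $\sigma$-finite. Comparing the two descriptions, we see that $\int f\,d\bs$ has conditional variance zero given $h_2$, for every continuous $f$. Hence $\bs$ is a function of $h_2$.

By (\ref{MM}), (\ref{Z}) and Lemma~\ref{atom}, the law of $(\mathbf U,\bs)$ under $\MM_1^\infty$ is absolutely continuous with respect to its law under $\MM_2^\infty$. So both $h_1$ and $h_2$ exist under $\MM_1^\infty$, their difference is deterministic, and $\bs$ is a function of $h_1$. It follows that $\bs$ is the conditional law of the mark given $h_1$. By (\ref{gir}) with $k=1$, this conditional law is the normalized chaos of $h_1$, and $h_1$ has the law of $h$ weighted by $|\G|$.
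\end{proof}

This proves Theorem~\ref{th1}.

\section{The small spacings}

We turn to Proposition~\ref{p2} and begin with the repulsion. Let $\mathcal A_{mj}(\e)$ be the event that, after a suitable change of $\theta_m$ and $\theta_j$, there are at least two levels in $[-\e,\e]$.

\begin{lemma}\label{rep}
For every regular sequence,
\[
\lim_{\e\to0}\limsup_{M\to\infty}\sum_{m,j}v_mv_j\PP(\mathcal A_{mj}(\e))=0.
\]
\end{lemma}
\begin{proof}
Let $P_m$ be the monic solution of (\ref{int}) for $Y\setminus\{y_m\}$. Let $\psi_m$ be the normalized constant function associated with it by the first formula in (\ref{bc}). It satisfies all the boundary conditions except the $m$-th one at the point $1$.

We use the Weyl matrix $\mathsf K(t)$ of $H=H(\theta)$, see \cite{BHS}. On solutions of the differential equation at energy $t$ obeying the condition at zero, it maps the values $(-1)^m\IM e^{-\iu\theta_m}\Psi_m(1)$ to the values $\RE e^{-\iu\theta_m}\Psi_m(1)$. We write it as a quadratic form in the basis given by the $\psi_m$, and put $\kappa_{mj}=\mathsf K_{mj}(0)$. By Green's formula, replacing $H$ by $H-a(\cY)$ replaces $\psi_j$ by $\psi_j^a=\psi_j+(H-a)^{-1}a\psi_j$ and adds $(\psi_m,a\psi_j^a)$ to $\kappa_{mj}$.

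Assume that there is no level in $[-\gamma,\gamma]$; this fails with probability at most $2\gamma$. Then $\mathsf K(t)$ is strictly increasing on $[-\gamma/2,\gamma/2]$, and its entries have bounded derivatives there. After a change of $\theta_m$ and $\theta_j$, the levels are the points where the corresponding $2\times2$ block of $\mathsf K(t)$, minus a constant diagonal matrix, is singular. On $\mathcal A_{mj}(\e)$ both eigenvalues of this difference vanish somewhere in $[-\e,\e]$. Hence $|\kappa_{mj}|\leqslant C\e$. We must show that this is improbable.

Put $\chi_m=(\cY-y_m)\psi_m$ and $a(y)=(y-y_m)(y-y_j)$. By (\ref{gauge}), the shift $\theta\mapsto\theta+t\hat a$ replaces $\kappa_{mj}$ by
\[
(1+O(t/\gamma))\big(\kappa_{mj}+t(\chi_m,\chi_j)+O(t^2/\gamma)\big).
\]
Consider the event that there is no level in $[-\gamma,\gamma]$ and
\begin{equation}\label{bad}
|\kappa_{mj}|\leqslant\e',\qquad |(\chi_m,\chi_j)|\geqslant\gamma^2/4 .
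\end{equation}
It has $c_\gamma/\e'$ disjoint translates, so its probability is at most $C_\gamma\e'$.

The vector $\chi_m$ corresponds to a multiple of $(\xi^2+y_m)P_m$. These polynomials lie in the space of solutions of (\ref{int}) for $Y$ of degree at most $M+1$, which is almost surely a plane. On this plane
\[
\IM(\overline P\widetilde P)(\iu\sqrt y)=[P,\widetilde P]\,\sqrt y\prod_m(y-y_m)
\]
with a skew form $[\cdot,\cdot]$. Dividing by $(y-y_m)(y-y_j)$ and evaluating at $y_m$, we find
\[
|\kappa_{mj}|\,|y_m-y_j|=\varkappa\,\|\chi_m\|\,\|\chi_j\|\,|\sin\angle(\chi_m,\chi_j)|,
\]
where $\varkappa$ does not depend on $m$ and $j$.

Choose three indices independently with the law $v$. By Proposition~\ref{p1}, with probability close to one for small $\gamma$, the three nodes are $\gamma$-separated and the three norms $\|\chi\|$ exceed $\gamma$. We may also exclude (\ref{bad}) for the three pairs, with $\e'=2C\e\gamma^{-3}$. Suppose that the first pair has $|\kappa|\leqslant C\e$. Then its vectors have $|\cos\angle|\leqslant\frac14$, and so $\varkappa\leqslant2C\e\gamma^{-2}$. Hence all three pairs have $|\kappa|\leqslant\e'$, and therefore $|\cos\angle|\leqslant\frac14$. This is impossible in a plane.
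\end{proof}

We now average over two phases in succession, as in \cite{CGK}. Let $\mathsf n$ be the number of levels in $[-\e,\e]$. On $\mathcal A_{mm}$ we have $\mathsf n\geqslant1$. The event $\mathcal A_{mj}$ contains $\mathcal A_{mm}$ and does not depend on $\theta_m$ or $\theta_j$. Two applications of Lemma~\ref{avg} give
\[
\e F_Y(\e)\leqslant\E\,\mathsf n1_{\mathsf n\geqslant2}\leqslant2\e\sum_mv_m\PP(\mathcal A_{mm})\leqslant4\e^2\sum_{m,j}v_mv_j\PP(\mathcal A_{mj}).
\]
This proves the first relation in (\ref{main}).

The second relation comes from double levels. A monic $P$ of degree $M-3$ defines the phases $\theta_m(P)=\arg P(\iu\sqrt{y_m})$. Zero is then a multiple level of $H(\theta(P))$, with the polynomials $P$ and $\xi^2P$. Let $D_k(\sigma)=\det(\int y^{i+j}d\sigma)_{0\leqslant i,j<k}$ be the Hankel determinants. By (\ref{root}) and Heine's formula,
\[
\nu_M:=\sum_{|T|=3}|\Delta(T)|\prod_{y_m\in T}v_m\cdot\PP_{Y\setminus T}=D_3(\sigma)\,\Q_{M-3}.
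\]

\begin{lemma}\label{cone}
The law of $\bs$ under $\nu_M$ converges to a finite measure $\nu$ which is the same for all regular sequences. One has $D_3>0$ $\nu$-almost everywhere, and
\begin{equation}\label{low}
\liminf_{s\to0}\liminf_{M\to\infty}\frac{F_Y(s)}{s^2}\geqslant\frac\pi2\int\frac{D_2^{3/2}}{D_3}\,d\nu .
\end{equation}
\end{lemma}
\begin{proof}
Draw $T=\{\tau_1,\tau_2,\tau_3\}$ with the weights $v$, and then $P$ from $\PP_{Y\setminus T}$. The measure associated with $P$ and the nodes $Y\setminus\{\tau_2,\tau_3\}$ is a multiple of $|y-\tau_2||y-\tau_3|\sigma$. By Proposition~\ref{p1} and (\ref{MM}), its normalization has, jointly with $T$, a limit law independent of the sequence. This limit has no atoms and has full support. The same holds after a permutation of the $\tau_i$. Hence no limit of $\bs$ has atoms, and $\bs$ is recovered by division by $|y-\tau_2||y-\tau_3|$. This proves the first two claims.

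Let $a(y)=a_0+a_1y+a_2y^2$ and consider the map $\Theta(P,a)=\theta(P)+\hat a$. Expand its Jacobian along the three columns corresponding to $a$. The signs of the Laplace expansion cancel the signs in $\hat a$, and the remaining Cauchy minors have a common phase. So the uniform measure pulls back to $\nu_M(dP)\,da$.

Let $\Sigma$ be the set of $P$ for which $D_3(\bs)>\gamma$ and $H(\theta(P))$ has no third level in $[-\e,\e]$. If there is a third level, restoring one of the three phases in $T$ to its uniform value leaves two levels in this interval. By Lemma~\ref{rep}, the second condition therefore removes a set of $\nu_M$-measure $o(1)$ as $M\to\infty$ and $\e\to0$.

For $P\in\Sigma$ let $\mathsf C(a)$ be the matrix of $a(\cY)$ in an orthonormal basis of the kernel. In the basis $P,-\xi^2P$ the entries are $\int ay^{i+j}d\bs$, and the Gram determinant is $D_2$. Hence the linear map $a\mapsto(\mathsf C_{11},\mathsf C_{12},\mathsf C_{22})$ has determinant $\pm D_3/D_2^{3/2}$, and its inverse is bounded on $\Sigma$. By (\ref{gauge}), the two levels of $H(\Theta(P,a))$ nearest to zero are the eigenvalues of $-\mathsf C(a)$ up to $O(|a|^2/\e)$, uniformly in $M$.

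In particular, zero is not a double level for small $a\ne0$. So $\Theta$ is injective on $\Sigma\times\{|a|<c_{\gamma,\e}\}$. The real symmetric $2\times2$ matrices with lower eigenvalue in $[0,s]$ and gap at most $s$ fill the volume $\pi s^3/2$. Consequently
\[
sF_Y(s)\geqslant\frac{\pi s^3}2\big(1-C_{\gamma,\e}s\big)\int_\Sigma\frac{D_2^{3/2}}{D_3}\,d\nu_M .
\]
We let $M\to\infty$, $s\to0$, $\e\to0$ and $\gamma\to0$, in this order.
\end{proof}

Since $\nu$ does not depend on the sequence, we may compute the integral with nodes of our choice.

\begin{lemma}\label{const}
$\displaystyle\int D_2^{3/2}D_3^{-1}\,d\nu=8/\pi$.
\end{lemma}
\begin{proof}
Let $Y$ consist of $M$ independent points with the law $v_\infty$, and let $v_m=1/M$. This sequence is almost surely regular. Indeed, (R1) and the tightness in (R3) follow from the representation of uniform spacings by exponential variables. The separation follows from the Borel--Cantelli lemma, and the last condition from the law of large numbers for $U$-statistics. We denote the average over $Y$ by $\langle\cdot\rangle$.

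Put $\xi_m=(-1)^{m-1}\sqrt{y_m}$ and $\mu=\sum w_m\delta_{\xi_m}$, with moments $\mu_j$. Conversely, a generic measure on $(-1,1)$ with $M$ atoms defines $W$ by $W(y)/\prod(y-\xi_m^2)=\sum\xi_mw_m/(y-\xi_m^2)$. Positivity of $W$ forces the signs of the $\xi_m$ to alternate as above. The polynomial $W$ is monic of degree $M-3$ exactly when $\mu_1=\mu_3=0$ and $\mu_5=1$.

Let $\mathsf J$ be the Jacobi matrix of $\mu$, with diagonal entries $\alpha_0,\alpha_1,\dots$ and squared off-diagonal entries $\beta_1,\beta_2,\dots$ The Jacobian of this correspondence is known \cite{DE}:
\[
\prod_md\xi_m\frac{dw_m}{w_m}=\frac{d\mu_0}{\mu_0}\prod_jd\alpha_j\prod_j\frac{d\beta_j}{\beta_j}.
\]
Let $\mathsf m(W)\,dW$ be the image of $\pi^{3-M}|\Delta(\zeta)||dz|$ under $P\mapsto W$. On all polynomials of degree less than $M$ one has $dW=\prod dW(y_m)/|\Delta(Y)|$. Hence $\langle\Q_{M-3}\rangle$ becomes
\begin{equation}\label{Q}
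M!\Big(\frac2\pi\Big)^M\frac{\mathsf m(W)\,|\det\mathsf J|}{\sqrt{\det(1-\mathsf J^2)}}\,\delta(\mu_1)\delta(\mu_3)\delta(\mu_5-1)\,\frac{d\mu_0}{\mu_0}\prod d\alpha_j\prod\frac{d\beta_j}{\beta_j}.
\end{equation}
For $M-2$ nodes and the same degree we have the same formula, with $M-2$ in place of $M$ and the single factor $\delta(\mu_1-1)$. We mark its variables by a tilde.

We have $\delta(\mu_1)\delta(\mu_3)=\delta(\alpha_0)\delta(\alpha_1)/(\mu_0^2\beta_1)$. When $\alpha_0=\alpha_1=0$,
\[
\mu_5=\mu_0\beta_1\beta_2\alpha_2,\qquad D_2(\sigma)=M^{-2}\mu_0^2\beta_1\beta_2 .
\]
Substitute
\[
\beta_1=q_1,\quad\beta_2=(1-q_1)q_2,\quad\alpha_2=(1-q_2)\tilde\alpha_0,\quad\beta_3=(1-q_2)\tilde\beta_1,
\]
and let the later entries of $\mathsf J$ be the remaining entries of $\tilde{\mathsf J}$. Eliminating the first two rows shows that $\|\mathsf J\|<1$ if and only if $q_1,q_2\in(0,1)$ and $\|\tilde{\mathsf J}\|<1$. It also gives
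\[
\det(1\pm\mathsf J)=(1-q_1)(1-q_2)\det(1\pm\tilde{\mathsf J}),\qquad|\det\mathsf J|=q_1(1-q_2)|\det\tilde{\mathsf J}| .
\]

The matrices $\mathsf J$ and $\tilde{\mathsf J}$ define the same monic $W$. To see this, let $d_j$ be the characteristic polynomial of $\mathsf J$ without its first $j$ rows and columns, and put $\{f,g\}=f(\xi)g(-\xi)+f(-\xi)g(\xi)$. Then $W(\xi^2)$ is a multiple of $\{d_0,d_1\}$. Since $\{\xi f,f\}=0$, the three-term recurrence gives
\[
\{d_0,d_1\}=\beta_1\beta_2\{d_2,d_3\}=\beta_1\beta_2(1-q_2)\{\tilde d_0,\tilde d_1\}.
\]

The last delta functions fix $\tilde\mu_0=1/\tilde\alpha_0$ and $\mu_0=\tilde\mu_0/\big(q_1(1-q_1)q_2(1-q_2)\big)$. Collecting the factors in (\ref{Q}) and using $|\tilde\sigma|=\tilde\mu_0/(M-2)$, we arrive at
\begin{equation}\label{fact}
\Big\langle\frac{D_2^{3/2}}{D_3}\,\nu_M\Big\rangle=\frac{(M-1)(M-2)}{M^2}\cdot\frac4{\pi^2}\,\frac{dq_1\,dq_2}{\sqrt{q_1(1-q_1)q_2}}\otimes\langle\widetilde\MM\rangle(d\tilde{\mathsf J}).
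\end{equation}
As $\langle\widetilde\MM\rangle$ is a probability measure, the mass of (\ref{fact}) tends to $4\pi^{-2}\cdot2\pi=8/\pi$.

It remains to check that no mass escapes to the set $D_3(\bs)=0$. There $\bar\mu$ has at most four atoms, so one of $\beta_1,\dots,\beta_4$ would have to tend to zero. But the law of $(q_1,q_2)$ in (\ref{fact}) is fixed. Moreover, $\tilde\beta_1$ and $\tilde\beta_2$ stay away from zero in probability, because by Proposition~\ref{p1} the normalized $\tilde\sigma$ has a limit with infinite support. We may thus pass to the limit with a continuous cut-off supported in $\{D_3>0\}$, and then remove the cut-off.
\end{proof}

Substituting Lemma~\ref{const} into (\ref{low}), we obtain the constant $4$. Proposition~\ref{p2} follows, and with it Theorem~\ref{th2}.

\begin{thebibliography}{99}
\bibitem{BG} F.~Barra, P.~Gaspard, On the level spacing distribution in quantum graphs, \emph{J. Stat. Phys.} \textbf{101} (2000), 283--319.
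\bibitem{BHS} J.~Behrndt, S.~Hassi, H.~de Snoo, \emph{Boundary Value Problems, Weyl Functions, and Differential Operators}, Birkh\"auser, 2020.
\bibitem{Ber} N.~Berestycki, An elementary approach to Gaussian multiplicative chaos, \emph{Electron. Commun. Probab.} \textbf{22} (2017), no.~27.
\bibitem{BP} N.~Berestycki, E.~Powell, \emph{Gaussian Free Field and Liouville Quantum Gravity}, arXiv:2404.16642.
\bibitem{Be} M.V.~Berry, Quantizing a classically ergodic system: Sinai's billiard and the KKR method, \emph{Ann. Phys.} \textbf{131} (1981), 163--216.
\bibitem{Bo1} E.~Bogomolny, Barrier billiard and random matrices, \emph{J. Phys. A} \textbf{55} (2022), 024001.
\bibitem{Bo2} E.~Bogomolny, Semiclassical approximation for barrier billiards, arXiv:2504.18834.
\bibitem{BGeS} E.~Bogomolny, U.~Gerland, C.~Schmit, Models of intermediate spectral statistics, \emph{Phys. Rev. E} \textbf{59} (1999), R1315.
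\bibitem{BGiS} E.~Bogomolny, O.~Giraud, C.~Schmit, Integrable random matrix ensembles, \emph{Nonlinearity} \textbf{24} (2011), 3179--3213.
\bibitem{BS} E.~Bogomolny, C.~Schmit, Structure of wave functions of pseudointegrable billiards, \emph{Phys. Rev. Lett.} \textbf{92} (2004), 244102.
\bibitem{BEG} D.~Borisov, P.~Exner, A.~Golovina, Tunneling resonances in systems without a classical trapping, \emph{J. Math. Phys.} \textbf{54} (2013), 012102.
\bibitem{CN} R.~Chhaibi, J.~Najnudel, On the circle, $GMC^\gamma=\varprojlim C\beta E_n$ for $\gamma=\sqrt{2/\beta}$, arXiv:1904.00578.
\bibitem{CGK} J.-M.~Combes, F.~Germinet, A.~Klein, Generalized eigenvalue-counting estimates for the Anderson model, \emph{J. Stat. Phys.} \textbf{135} (2009), 201--216.
\bibitem{DE} I.~Dumitriu, A.~Edelman, Matrix models for beta ensembles, \emph{J. Math. Phys.} \textbf{43} (2002), 5830--5847.
\bibitem{ESTV} P.~Exner, P.~\v Seba, M.~Tater, D.~Van\v ek, Bound states and scattering in quantum waveguides coupled laterally through a boundary window, \emph{J. Math. Phys.} \textbf{37} (1996), 4867--4887.
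\bibitem{Ka} J.-P.~Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} \textbf{9} (1985), 105--150.
\bibitem{KU} J.P.~Keating, H.~Uebersch\"ar, Multifractal eigenfunctions for a singular quantum billiard, \emph{Commun. Math. Phys.} \textbf{389} (2022), 543--569.
\bibitem{RB} P.J.~Richens, M.V.~Berry, Pseudointegrable systems in classical and quantum mechanics, \emph{Physica D} \textbf{2} (1981), 495--512.
\bibitem{Sh} A.~Shamov, On Gaussian multiplicative chaos, \emph{J. Funct. Anal.} \textbf{270} (2016), 3224--3261.
\bibitem{Si} C.D.~Sinclair, Averages over Ginibre's ensemble of random real matrices, \emph{Int. Math. Res. Not.} (2007), rnm015.
\bibitem{W} J.~Wiersig, Spectral properties of quantized barrier billiards, \emph{Phys. Rev. E} \textbf{65} (2002), 046217.
\end{thebibliography}

\end{document}
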